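\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ddef}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cont}{\mathrm{Cont}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\oo}{\mathrm{o}}

\begin{document}

\title[Separatrices of Newton non-degenerate foliations]{Separatrices of Newton non-degenerate foliations through one monomial substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Fern\'andez-P\'erez, Garc\'ia Barroso and Mol on Newton non-degenerate foliations of the plane. These are the comparison of the Newton and Milnor numbers, the absence of weak separatrices, the description of the set of separatrices and, for generalized curves, its converse and the topological invariance of non-degeneracy. One monomial substitution turns the foliation into a Briot--Bouquet equation, whose solutions can be listed. The converse rests on one induction on blow-ups. The original description of the separatrices omits a case, which we exhibit by an example and include.
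\end{abstract}

\maketitle

\section{Introduction}

This article deals with germs of holomorphic foliations at $(\C^2,0)$ that are \emph{Newton non-degenerate}, and with their invariant branches, or \emph{separatrices}. Its purpose is to give a simple proof of the main results of A.~Fern\'andez-P\'erez, E.~R.~Garc\'ia Barroso and R.~Mol \cite{FGM}. Our Theorems \ref{t1} to \ref{t5} are numbered as theirs. The terms in italics are defined in the body of the text.

For functions, non-degeneracy goes back to Kouchnirenko \cite{K}, who computed the Milnor number from the Newton polyhedron. P\l oski \cite{P} treated pairs of functions of two variables by means of Puiseux series. Garc\'ia Barroso, Lenarcik and P\l oski \cite{GLP} determined the equisingularity types of non-degenerate plane curves, and deduced that for curves the property is topological.

For plane vector fields the notion is due to Brunella and Miari \cite{BM}, and its link with toric modifications is well understood. M.~I.~T.~Camacho and F.~Cano \cite{CC} studied the foliations that such a modification desingularizes. The work closest to our method is that of Molina-Samper. She proved in \cite{M2} that non-degeneracy means that a logarithmic generator of the foliation has no zeros after combinatorial blow-ups; see \cite{B} for $p$-forms. In \cite{M1} she proved that, for generalized curves, it means that these blow-ups lead to pre-simple points, and she described the isolated branches at such points. We take this point of view from these authors, and derive the little we need of it in Section \ref{s4}.

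Theorem \ref{t1}, in Section \ref{s3}, says that the \emph{Newton number} is at most the Milnor number, with equality exactly in the non-degenerate case. Its proof is the classical count of Puiseux roots, as in \cite{P}, and we claim no novelty for it. Theorem \ref{t2}, in Section \ref{s5}, says that a non-degenerate foliation has no \emph{weak separatrix}. Theorem \ref{t3}, in Section \ref{s6}, says that its separatrices form a \emph{Newton set}. Section \ref{s7} concerns foliations of \emph{generalized curve type}. For them, Theorem \ref{t4} is the converse of Theorem \ref{t3}, and Theorem \ref{t5} says that non-degeneracy is a topological invariant.

One statement has to be corrected. With the definition of Newton set given in \cite{FGM}, Theorem \ref{t3} is false (Example \ref{ex}). The reason is that a family of separatrices $y=\alpha x^k+\cdots$ may lack its member $\alpha=0$. We add these families to the definition and change nothing else. Theorem \ref{t4} is proved for the enlarged class, so it contains the original statement. Theorems \ref{t1}, \ref{t2} and \ref{t5} are unchanged.

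The proofs in \cite{FGM} follow each separatrix through blow-ups, shears and ramifications, keeping track of the Newton polygon at each step. The converse there uses balanced divisors, their Newton polygons and Milnor numbers, and the theorem of \cite{GLP}. We need none of this. We sort the separatrices into \emph{packets} according to the first term of their Puiseux series. The substitution $x=u^n$, $y=u^mz$ identifies a packet with the set of solutions of one equation $u\,\dd z/\dd u=g(u,z)$, with $g$ holomorphic, and Theorems \ref{t2} and \ref{t3} are read from its normal form. Theorems \ref{t4} and \ref{t5} follow from a criterion stated with intersection numbers only.

\section{Background on foliations and curves}\label{s2}

A foliation $\F$ at $(\C^2,0)$ is given by $\omega=A\,\dd x+B\,\dd y$, with $A,B\in\C\{x,y\}$ coprime. Its multiplicity is the smaller of the orders of $A$ and $B$. Its Milnor number is the intersection number $\mu_0(\F)=(A,B)_0$. A \emph{separatrix} is an invariant formal branch, and $\Sep(\F)$ is the set of separatrices. For the standard facts that follow, see \cite{CCD}.

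A singularity is \emph{simple} if the linear part of a generating vector field has eigenvalues $\lambda_1\ne0$ and $\lambda_2$ with $\lambda_2/\lambda_1\notin\Q_{>0}$. It has exactly two separatrices, which are smooth and tangent to the eigendirections. A separatrix with non-zero eigenvalue converges. If $\lambda_2=0$, the point is a \emph{saddle-node}, and the separatrix with eigenvalue $0$ is its weak separatrix.

By Seidenberg's theorem, finitely many blow-ups leave only simple singularities. In the minimal reduction of singularities, one also requires the separatrices to be disjoint, smooth and transverse to the exceptional divisor. A separatrix is \emph{dicritical} if it meets a non-invariant component of this divisor, and \emph{isolated} otherwise. It is \emph{weak} if it becomes the weak separatrix of a saddle-node. Divergent separatrices are weak. The foliation is of \emph{generalized curve type} if no saddle-node appears. The last two notions are unaffected by blow-ups.

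We use three classical results.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} Blow up a singular point of multiplicity $k$, with exceptional line $E$. If $E$ is invariant, the local generating vector fields restricted to $E$ have $k+1$ zeros in all. Otherwise, the foliation is regular and transverse to $E$ outside $k-1$ points. Both counts are with multiplicities.

\item\label{F2} (Poincar\'e--Dulac, see \cite[\S\S4--5]{IY}.) Let $u\partial_u+g(u,z)\partial_z$ be a holomorphic vector field with a zero on $u=0$, where its eigenvalues are $1$ and $\lambda>0$. After a holomorphic change of the second coordinate, it becomes $u\partial_u+(\lambda v+\epsilon u^\lambda)\partial_v$, with $\epsilon=0$ unless $\lambda\in\Z$. The coordinate $u$ can be kept because the first component is already linear.

\item\label{F3} Let $h$ be a topological equivalence from $\F$ to $\hat\F$, that is, a germ of homeomorphism taking leaves to leaves. If $\F$ is of generalized curve type, then so is $\hat\F$, and $S\mapsto h(S)$ is a bijection between their separatrices \cite{CLS}. By Zariski's theorem on plane curves \cite{Ca}, this bijection preserves intersection numbers and multiplicity sequences. Hence it also preserves the free or satellite nature of the infinitely near points of a branch, and the number of such points shared by two branches.
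\end{enumerate}

Result \ref{F3} serves only in Theorem \ref{t5}, as it does in \cite{FGM}.

\section{The Newton number and the Milnor number}\label{s3}

From now on the coordinates are \emph{convenient}, which means that neither axis is invariant. Write
\[
\omega=P\,\frac{\dd x}{x}+Q\,\frac{\dd y}{y},\qquad P=xA=\sum a_{ij}x^iy^j,\qquad Q=yB=\sum b_{ij}x^iy^j .
\]
The Newton polygon $\Delta$ of $\F$ is that of the set $\{(i,j):(a_{ij},b_{ij})\ne(0,0)\}$. It joins two points $(0,h_0)$ and $(\ell_0,0)$, where $h_0=1+\ord B(0,y)$ and $\ell_0=1+\ord A(x,0)$. If $\A$ is the area between $\Delta$ and the axes, the \emph{Newton number} is
\[
\nu_0(\F)=2\A-\ell_0-h_0+1 .
\]

For $\kappa\in\Q_{>0}$, let $\delta_\kappa$ be the minimum of $i+\kappa j$ on $\Delta$. It is attained at a vertex or along an edge, which is then said to have co-slope $\kappa$. Set
\[
P_\kappa(z)=\sum_{i+\kappa j=\delta_\kappa}a_{ij}z^j,\qquad Q_\kappa(z)=\sum_{i+\kappa j=\delta_\kappa}b_{ij}z^j .
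\]
The foliation is \emph{Newton non-degenerate} in the coordinates $(x,y)$ if, for every $\kappa$, the polynomials $P_\kappa$ and $Q_\kappa$ have no common root in $\C^*$. This holds automatically at a vertex, so the definition agrees with that of \cite{FGM}.

\begin{teo}\label{t1}
In convenient coordinates, $\nu_0(\F)\le\mu_0(\F)$. Equality holds if and only if $\F$ is Newton non-degenerate in these coordinates.
\end{teo}

\begin{proof}
Choose $t\in\C$ so that $f=P+tQ$ has Newton polygon $\Delta$. Then
\[
(f,Q)_0=(xA,yB)_0=\mu_0(\F)+\ell_0+h_0-1,
\]
and so $\mu_0(\F)-\nu_0(\F)=(f,Q)_0-2\A$.

An edge $E$ of co-slope $\kappa$ and height $h_E$ gives $h_E$ Puiseux roots $y(x)=cx^\kappa+\cdots$ of $f$, counted with multiplicity. Here $c$ runs over the non-zero roots of $P_\kappa+tQ_\kappa$. For each of them, $Q(x,y(x))=Q_\kappa(c)x^{\delta_\kappa}+\cdots$. Summing over all roots,
\[
(f,Q)_0=\sum\ord_xQ(x,y(x))\ \ge\ \sum_E h_E\,\delta_\kappa=2\A,
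\]
because $h_E\delta_\kappa$ is twice the area of the triangle with base $E$ and apex at the origin. Equality holds if and only if no $Q_\kappa(c)$ vanishes, and this is non-degeneracy.
\end{proof}

\section{One basic transformation}\label{s4}

Let $\kappa=m/n\in\Q_{>0}$, in lowest terms. Blowing up the origin, and then corners of the total transform of $xy=0$, one obtains a divisor $D=D_\kappa$ along which $x$ and $y$ vanish to orders $n$ and $m$. Its points other than the corners form a copy $D_\kappa^*$ of $\C^*$, with coordinate $y^n/x^m$. The substitution
\begin{equation}\label{sub}
x=u^n,\qquad y=u^mz\qquad(z\neq0)
\end{equation}
gives local coordinates $(u,z)$ at each point of $D_\kappa^*$, in which $D=\{u=0\}$. Indeed, if $in+jm=1$, the usual toric coordinates are $x^iy^j=uz^j$ and $y^n/x^m=z^n$.

A branch $S$ other than the axes has a Puiseux series $y=cx^\kappa+\cdots$ with $c\ne0$. We call $\oo(S)=\kappa$ its \emph{order}. Its strict transform $\tilde S$ meets $D_\kappa^*$ at the point $z=c$. We call $S$ a \emph{curvette} if $(\tilde S,D)=1$. For distinct branches $S,S'$ of order $\kappa$,
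\begin{equation}\label{int}
\begin{gathered}
(S,x)_0=n\,(\tilde S,D),\qquad (S,y)_0=m\,(\tilde S,D),\\
(S,S')_0=mn\,(\tilde S,D)(\tilde S',D)+(\tilde S,\tilde S').
\end{gathered}
\end{equation}
The last formula holds because an equation of $S'$ vanishes to order $mn(\tilde S',D)$ along $D$.

\begin{ddef}
The \emph{packet} $\Sigma_p$ of a point $p\in D_\kappa^*$ is the set of separatrices of $\F$ whose strict transforms pass through $p$.
\end{ddef}

The packets partition $\Sep(\F)$. The members of $\Sigma_p$ correspond to the separatrices, other than $D$, of the transformed foliation at $p$.

Substituting \eqref{sub} in $\omega$ gives $u^{n\delta_\kappa}(a\,\dd u/u+b\,\dd z)$, where $a$ and $b$ are holomorphic and
\[
a(0,z)=nP_\kappa(z)+mQ_\kappa(z),\qquad b(0,z)=Q_\kappa(z)/z .
\]
Therefore:
\begin{equation}\label{crit}
\text{$\F$ is non-degenerate}\iff (a(p),b(p))\ne(0,0)\ \text{ for all $\kappa$ and all $p\in D_\kappa^*$.}
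\end{equation}
For each $\kappa$ there are two possibilities.

\begin{itemize}[leftmargin=*]
\item If $a(0,z)\equiv0$, then $D$ is not invariant, and the foliation is generated by $(a/u)\,\dd u+b\,\dd z$. It is regular and transverse to $D$ at $p$ if and only if $b(p)\ne0$. Infinitely many packets on $D^*_\kappa$ are non-empty.
\item If $a(0,z)\not\equiv0$, then $D$ is invariant, and the foliation is generated by $ub\,\partial_u-a\,\partial_z$. A point $p$ is singular if and only if $a(p)=0$, and then $b(p)$ is one of its eigenvalues. Only these finitely many points can have a non-empty packet.
\end{itemize}

In particular, the order of a separatrix is either the co-slope of an edge or the number $-a_{ij}/b_{ij}$ for a vertex $(i,j)$. So only finitely many orders occur.

\section{Absence of weak separatrices}\label{s5}

The next proposition lists all the packets of a non-degenerate foliation.

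\begin{prop}\label{models}
Let $p\in D_\kappa^*$ and suppose that $(a(p),b(p))\ne(0,0)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $D_\kappa$ is not invariant, the foliation is regular and transverse to it at $p$, and $\Sigma_p$ is a single curvette.
\item If $D_\kappa$ is invariant, then $\Sigma_p$ is empty, a single curvette, or a \emph{pencil}. The last case means that, for some coordinates $(u,v)$ at $p$ and coprime integers $r,s\ge1$, the foliation has the first integral $v^s/u^r$, and $\Sigma_p$ consists of the curves $v=0$ and $v^s=Cu^r$, $C\in\C^*$.
\end{enumerate}
No member of $\Sigma_p$ is weak.
\end{prop}

\begin{proof}
In (a) we have $a(p)=0$, so $b(p)\ne0$ and everything follows.

In (b), the packet is empty if $a(p)\ne0$. Otherwise $b(p)\ne0$, and the foliation is generated by
\[
u\,\partial_u-(a/b)\,\partial_z .
\]
This field has the eigenvalue $1$ and an eigenvalue $\lambda$ along $D_\kappa$.

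If $\lambda\notin\Q_{>0}$, the singularity is simple. Its only separatrix other than $D_\kappa$ is smooth, transverse to $D_\kappa$, and has eigenvalue $1$. So it is a curvette and is not weak.

If $\lambda=r/s\in\Q_{>0}$, then by \ref{F2} the members of $\Sigma_p$ are given by the Puiseux series $v(u)$ that solve
\[
u\,\frac{\dd v}{\dd u}=\lambda v+\epsilon u^\lambda .
\]
Comparing the coefficients of $u^\lambda$ shows that there is no solution if $\epsilon\ne0$. If $\epsilon=0$, the solutions are the constant multiples of $u^\lambda$, and we get a pencil. Blowing up a diagonal linear field with non-zero eigenvalues produces only singularities of the same kind. So no saddle-node appears, and no member of the pencil is weak.
\end{proof}

\begin{teo}\label{t2}
A foliation with a weak separatrix is Newton degenerate in every system of convenient coordinates.
\end{teo}

\begin{proof}
The weak separatrix lies in some packet $\Sigma_p$. By Proposition \ref{models}, $a(p)=b(p)=0$. Now apply \eqref{crit}.
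\end{proof}

With Theorem \ref{t1}, this shows that all separatrices converge when $\nu_0(\F)=\mu_0(\F)$.

\section{Dicritical families and Newton sets}\label{s6}

\subsection{Definitions}

We recall the vocabulary of \cite[\S\S6--7]{FGM}. It applies to branches with non-vertical tangent. The \emph{contact} $\cont(S,S')$ is the largest order of the difference between a Puiseux series of $S$ and one of $S'$. It exceeds $\min\{\oo(S),\oo(S')\}$ if and only if both branches pass through the same point of some $D_\kappa^*$. The \emph{genus} of a branch is the number of its characteristic exponents. A singular branch has \emph{maximal horizontal contact} if its order is its first characteristic exponent.

A \emph{dicritical family} of genus $g$ and index $k$ is a set of separatrices
\[
y=\psi(x)+\alpha x^\varepsilon+\cdots
\]
with the same multiplicity $N$, the same characteristic exponents $\varepsilon_1<\dots<\varepsilon_g$, and pairwise contact $\varepsilon$. Here $\psi$ is fixed and has exponents less than $\varepsilon$. If $g=0$, then $\varepsilon=k\ge1$. If $g>0$, then $\varepsilon=\varepsilon_g+k/N$ with $k\ge0$. Two conditions are imposed.
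\begin{itemize}[leftmargin=*]
\item \emph{Completeness.} If $k>0$, there is one member for each $\alpha\in\C$. If $k=0$, there is one for each $\alpha\in\C^*$, up to conjugation.
\item \emph{Regularity.} After the shortest sequence of blow-ups separating the members, the foliation is regular at the points where they meet the exceptional divisor.
\end{itemize}
When $k=0$, a \emph{semi-root} of the family is a separatrix with characteristic exponents $\varepsilon_1,\dots,\varepsilon_{g-1}$ that has contact $\varepsilon_g$ with every member.

We need one notion that is absent from \cite{FGM}. A \emph{punctured family} of index $k\in\Z_{>0}$ is a set of smooth separatrices $y=\alpha x^k+\cdots$, one for each $\alpha\in\C^*$, that satisfies the regularity condition.

Let $\Sep_c(\F)$ be the set of separatrices whose tangent has slope $c\in\C\cup\{\infty\}$.

\begin{ddef}\label{newton}
$\Sep(\F)$ is a \emph{Newton set} in the convenient coordinates $(x,y)$ if the following conditions hold.

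The set $\Sep_0(\F)$ is made up of pieces of these kinds:
\begin{enumerate}[label=(\arabic*)]
\item finitely many smooth isolated separatrices;
\item finitely many isolated separatrices of genus $1$ with maximal horizontal contact;
\item dicritical families of genus $0$;
\item dicritical families of genus $1$ and index $0$ without maximal horizontal contact, each with its unique semi-root;
\item dicritical families of genus $1$ with maximal horizontal contact;
\item dicritical families of genus $2$ and index $0$ with maximal horizontal contact, each with its unique semi-root.
\end{enumerate}
Two distinct elements of $\Sep_0(\F)$ have contact $\min\{\oo(S),\oo(S')\}$, unless they lie in one family, or one lies in a family of kind (4) or (6) and the other is its semi-root. The same conditions hold for $\Sep_\infty(\F)$, with $x$ and $y$ exchanged. For $c\in\C^*$, the set $\Sep_c(\F)$ is empty, a single smooth isolated separatrix, or a single piece of kind (3) or (4).

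Up to this point the definition is that of \cite{FGM}. We also allow:
\begin{enumerate}[label=(\arabic*),start=7]
\item punctured families. Those of index at least $2$ may occur in $\Sep_0(\F)$ and, with $x$ and $y$ exchanged, in $\Sep_\infty(\F)$. The sets $\Sep_c(\F)$, $c\in\C^*$, may together form one of index $1$. In that case, $\Sep_0(\F)$ or $\Sep_\infty(\F)$ may consist of one smooth dicritical separatrix.
\end{enumerate}
\end{ddef}

\subsection{The separatrices of a non-degenerate foliation}

\begin{teo}\label{t3}
If $\F$ is Newton non-degenerate in convenient coordinates, then $\Sep(\F)$ is a Newton set in these coordinates. Item {\rm(7)} is needed only if some $D_\kappa$, with $\kappa$ or $1/\kappa$ an integer, is not invariant.
\end{teo}

\begin{proof}
By symmetry, it is enough to consider orders $\kappa=m/n\ge1$. A curvette has a series $y=x^\kappa\varphi(x^{1/n})$, where $\varphi$ is a unit. It is smooth if $n=1$, and it has genus $1$ and maximal horizontal contact if $n>1$.

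In a pencil, let $v=0$ be the curve $z=\varphi(u)$. The other members are then
\[
y=x^\kappa\bigl(\varphi(x^{1/n})+\alpha\,x^{r/(ns)}+\cdots\bigr)\in\C\{x^{1/(ns)}\},
\]
one for each value of $\alpha^s\in\C^*$. Their pairwise contact is $\kappa+r/(ns)$. If $s>1$, this number is a new characteristic exponent, and $v=0$ is the only semi-root. Regularity holds because the foliation is $\dd(v^s/u^r)=0$. Proposition \ref{models} thus gives the following table.

\begin{center}
\begin{tabular}{l|c|c}
 & $n=1$ & $n>1$\\ \hline
single curvette, $D_\kappa$ invariant & (1) & (2)\\
pencil with $s=1$ & (3), index $\kappa+r$ & (5), index $r$\\
pencil with $s>1$ & (4) & (6)\\
all packets of a non-invariant $D_\kappa$ & (7), index $\kappa$ & (5), index $0$
\end{tabular}
\end{center}

There are finitely many pieces, by Section \ref{s4}. The contact condition holds because branches in different packets have minimal contact. For $c\in\C^*$, the set $\Sep_c(\F)$ is a single packet on $D_1^*$, so it has the required form.

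It remains to check the word ``isolated''. Let $S$ be a curvette of an invariant $D_\kappa$ that is the only curvette in its packet, and suppose that $S$ is dicritical. Consider the separatrices with non-vertical tangent that meet the same component of the reduction as $S$. They are infinitely many, equisingular, and have a constant pairwise contact $\varepsilon$. Only $S$ lies in the packet of $S$, so $\varepsilon\le\kappa$. Hence all but at most one of them have order $\varepsilon$, and they lie in different packets. It follows that $D_\varepsilon$ is not invariant, that it is the component in question, and that $\varepsilon<\kappa$.

Since $S$ has no characteristic exponent below $\kappa$, the number $\varepsilon$ is an integer. So $S$ is smooth. It is a regular leaf through the point $y/x^\varepsilon=0$ of $D_\varepsilon$, and hence the only separatrix of order greater than $\varepsilon$. If $\varepsilon>1$, then $S$ completes the punctured family of $D_\varepsilon$ to a family of kind (3), and we count it there. If $\varepsilon=1$, then $\Sep_0(\F)=\{S\}$, as allowed in (7).
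\end{proof}

The following example shows that item (7) cannot be left out.

\begin{example}\label{ex}
Let $f=y^2-x^3$, $g=x^2-y^3$ and $\omega=g\,\dd f-f\,\dd g$. Then
\[
P=-x^5-2x^2y^2+3x^3y^3,\qquad Q=y^5+2x^2y^2-3x^3y^3 .
\]
The vertices of $\Delta$ are $(0,5)$, $(2,2)$ and $(5,0)$. On each edge, one of $P_\kappa$ and $Q_\kappa$ is a non-zero monomial, so $\F$ is non-degenerate.

The separatrices are the branches of the level curves of $f/g$. They are the two cusps $f=0$ and $g=0$, and one smooth dicritical branch for each slope $c\in\C^*$. So, in any coordinates, infinitely many sets $\Sep_c(\F)$ consist of one dicritical separatrix, which the definition of \cite{FGM} forbids.

Allowing a dicritical family of index $1$ to spread over the sets $\Sep_c(\F)$ would not help. Such a family has a smooth member with every non-vertical slope, whereas here two directions carry only a cusp. In the same way, the levels of $(y^2-x^5)/(x^4-y^3)$ give a non-degenerate foliation with a punctured family of index $2$.
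\end{example}

\section{Foliations of generalized curve type}\label{s7}

We start with a local lemma. Part (a), and part (b) when there are only two separatrices, are due to Camacho, Lins Neto and Sad \cite{CLS}. The rest could be deduced from Genzmer's multiplicity formula \cite{G}. A single induction, in the manner of \cite{CLS}, proves everything.

\begin{lem}\label{local}
Let $\G$ be a germ of generalized curve type, in coordinates $(u,v)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\G$ has no separatrix, or only one and it is smooth, then $\G$ is regular.
\item Suppose that both axes are separatrices. If there are others, suppose that they are infinitely many, that along each of them $\ord u=s$ and $\ord v=r$ for one coprime pair $(r,s)$, and that they give pairwise different limits to $v^s/u^r$. Then $\G$ has two non-zero eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
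We prove both parts by induction on the number of blow-ups needed to make all singularities simple. They are clear if this number is zero. Otherwise, let $k\ge1$ be the multiplicity of $\G$, and blow up, with exceptional line $E$. The lemma holds at every point of $E$.

Suppose that $E$ is not invariant. Then the separatrices have infinitely many tangents, so we are in case (b) with $r=s=1$. At most one separatrix passes through each point of $E$, and it is smooth and transverse to $E$. By (a), the foliation is regular and transverse to $E$ everywhere. So $k=1$, by \ref{F1}.

Suppose that $E$ is invariant. Then the separatrices have finitely many tangents. So in case (b), if there are separatrices other than the axes, then $r\neq s$ and they are all tangent to one axis. By (a), the points of $E$ that lie on no separatrix of $\G$ are regular. There is at most one other point in case (a), and there are exactly two in case (b).

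The hypothesis of (b) holds at these points. Indeed, if $r>s$, the substitution $v=uv'$ replaces $(r,s)$ by $(r-s,s)$ and preserves the limits, and the case $r<s$ is symmetric. So the eigenvalues at these points are non-zero, and each point counts once in \ref{F1}. In case (a) this gives $k+1\le1$, a contradiction. In case (b) it gives $k+1=2$.

We have shown that $k=1$ in case (b). The linear part of $\G$ is therefore non-zero, and it is diagonal because the axes are invariant. A zero eigenvalue would make the origin a saddle-node.
\end{proof}

The lemma suggests a condition that involves only intersection numbers and is symmetric in $x$ and $y$.

\begin{ddef}\label{adm}
$\Sep(\F)$ is \emph{admissible} in the convenient coordinates $(x,y)$ if the following hold for every $\kappa$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each non-empty packet $\Sigma_p$ on $D_\kappa^*$ contains a curvette $S_p$. If it has other members, they are infinitely many, and there are coprime $r,s\ge1$ such that any two of them, $S\ne S'$, satisfy
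\[
(\tilde S,D_\kappa)=s,\qquad(\tilde S,\tilde S_p)=r,\qquad(\tilde S,\tilde S')=rs .
\]
\item If infinitely many packets on $D_\kappa^*$ are non-empty, then none of them has more than one member.
\end{enumerate}
\end{ddef}

\begin{prop}\label{criterion}
A foliation of generalized curve type is Newton non-degenerate in given convenient coordinates if and only if $\Sep(\F)$ is admissible in them.
\end{prop}

\begin{proof}
Necessity follows from Proposition \ref{models}. For sufficiency, we check \eqref{crit} at a point $p\in D_\kappa^*$.

Suppose that $D_\kappa$ is not invariant. By (i) and (ii), at most one separatrix passes through $p$, and it is smooth and transverse to $D_\kappa$. By Lemma \ref{local}(a), $p$ is a regular point, so this separatrix exists and is the leaf through $p$. Hence $b(p)\ne0$.

Suppose that $D_\kappa$ is invariant and $a(p)=0$. Then $p$ is singular, so $\Sigma_p$ is non-empty by Lemma \ref{local}(a). Take coordinates at $p$ with $D_\kappa=\{u=0\}$ and $\tilde S_p=\{v=0\}$. By \eqref{int}, applied in these coordinates, the equality $(\tilde S,\tilde S')=rs$ says that the two branches give different limits to $v^s/u^r$. So (i) is the hypothesis of Lemma \ref{local}(b), and the eigenvalue $b(p)$ is not zero.
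\end{proof}

\begin{teo}\label{t4}
Let $\F$ be of generalized curve type. If $\Sep(\F)$ is a Newton set in some convenient coordinates, then $\F$ is Newton non-degenerate in these coordinates.
\end{teo}

\begin{proof}
We show that a Newton set is admissible. By symmetry, let $\kappa=m/n\ge1$.

There are finitely many isolated separatrices, and at most one family for each non-invariant component of the reduction. So, if infinitely many packets on $D_\kappa^*$ are non-empty, some family has members in infinitely many of them. This family has contact $\kappa$ and a member through every point of $D_\kappa^*$. By regularity, each of these packets is a single leaf. This proves (ii).

Members of one packet have contact greater than $\kappa$. So, by Definition \ref{newton}, a non-empty packet is either a single branch, or one family of contact $\varepsilon>\kappa$, together with its semi-root for kinds (4) and (6). A branch that is alone in its packet is smooth, or has genus $1$ and maximal horizontal contact. In both cases it is a curvette.

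For a family, write $n(\varepsilon-\kappa)=r/s$ in lowest terms. For kinds (3) and (5), $s=1$ and all members are curvettes; let $S_p$ be any of them. For kinds (4) and (6), the members have multiplicity $ns$ and the semi-root is a curvette; let $S_p$ be the semi-root. If $\tilde S_p$ is the curve $z=\varphi(u)$, the other members of the packet are curves
\[
z=\varphi(u)+\alpha u^{r/s}+\cdots\in\C\{u^{1/s}\},
\]
with pairwise different values of $\alpha^s\ne0$. This proves (i), and Proposition \ref{criterion} applies.
\end{proof}

\begin{teo}\label{t5}
Let $\F$ and $\hat\F$ be topologically equivalent. Suppose that $\F$ is of generalized curve type and Newton non-degenerate in convenient coordinates $(x,y)$. Then $\hat\F$ is of generalized curve type and Newton non-degenerate in suitable convenient coordinates.
\end{teo}

\begin{proof}
Let $h$ be the equivalence. By \ref{F3}, $\hat\F$ is of generalized curve type. We first find, for $L=\{y=0\}$, a smooth curve $\hat L$ such that
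\begin{equation}\label{axis}
(h(S),\hat L)_0=(S,L)_0\qquad\text{for every }S\in\Sep(\F).
\end{equation}

Let $p_0=0,p_1,p_2,\dots$ be the infinitely near points of $L$, so that $p_j\in D_j$ for $j\ge1$. A separatrix passes through $p_j$ if and only if its order exceeds $j$. Only finitely many orders occur, so there is a first point $p_k$ that lies on no separatrix of $\F$. By Lemma \ref{local}(a), every germ of generalized curve type has a separatrix. Hence $k\ge1$, and $D_k$, the only possible separatrix at $p_k$, is invariant. The separatrices through $p_{k-1}$ therefore meet $D_k$ in finitely many points.

Take a separatrix $S_0$ through $p_{k-1}$, and let $\hat p_0,\dots,\hat p_{k-1}$ be the first $k$ infinitely near points of $h(S_0)$. By \ref{F3}, none of them is satellite, and the multiplicity of $h(S)$ at $\hat p_j$ equals that of $S$ at $p_j$, for every separatrix $S$. Also by \ref{F3}, the separatrices of $\hat\F$ meet the exceptional line of $\hat p_{k-1}$ in finitely many points. Choose a free point $\hat p_k$ on this line that is not one of them, and a smooth curve $\hat L$ through $\hat p_0,\dots,\hat p_k$. Noether's formula gives \eqref{axis}.

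Construct $\hat L'$ from $L'=\{x=0\}$ in the same way. If both $L$ and $L'$ are tangent to separatrices, then $\hat L$ and $\hat L'$ are transverse, by \ref{F3}. Otherwise $k=1$ for one of the two axes, and we can choose its point $\hat p_1$ so as to make them transverse.

Take $\hat L$ and $\hat L'$ as coordinate axes. They are not invariant, because the numbers in \eqref{axis} are finite. By \eqref{int}, intersection numbers among the separatrices and with the two axes determine the orders, the partition into packets, and all the numbers in Definition \ref{adm}. These intersection numbers are the same for $\F$ and $\hat\F$. By Proposition \ref{criterion}, $\Sep(\F)$ is admissible. Hence so is $\Sep(\hat\F)$, and $\hat\F$ is non-degenerate by the same proposition.
\end{proof}

\end{document}
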